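# A tight bound for spanners that tolerate convex faults

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that every set of $n$ points in the plane has a $(1+\varepsilon)$-spanner with $O(n\varepsilon^{-1}\log\log\varepsilon^{-1})$ edges that tolerates the deletion of any convex region. No Steiner points are used. For fixed $\varepsilon$, the previous bound was $O(n\log n)$. We also prove a matching lower bound, including the factor $\log\log\varepsilon^{-1}$.

## 1. Introduction

Let $G$ be a straight-line graph on a set $P\subset\mathbb R^2$ of $n$ points, and let $K_P$ be the complete graph on $P$. For a region $F$, let $G\ominus F$ be obtained by deleting all vertices and edges that meet $F$. We call $G$ a **convex-fault-tolerant $(1+\varepsilon)$-spanner** if, for every convex $F$, distances in $G\ominus F$ are at most $1+\varepsilon$ times those in $K_P\ominus F$.

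**Previous results.** Abam, de Berg, Farshi and Gudmundsson [1] introduced these spanners in 2007. For fixed $\varepsilon$ they obtained $O(n\log n)$ edges; the bound is listed as $O(\varepsilon^{-2}n\log n)$ in [2]. They obtained $O(n)$ edges for special point sets, and for arbitrary sets if Steiner points may be added. This left open whether linear size is always possible without Steiner points.

Ashur and Har-Peled [2] gave a construction with $O(\varepsilon^{-2}n\log\Phi)$ edges, where $\Phi$ is the spread of $P$, as a by-product of their work on local spanners. To my knowledge, $O(n\log n)$ has remained the best general upper bound. The best lower bound I know is the $\Omega(n/\varepsilon)$ bound for ordinary spanners [7], which is tight when there are no faults.

**New result.** We determine the worst-case size in both parameters.

**Theorem 1.** Let $n\ge2$ and $0<\varepsilon\le1/100$.

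1. Every set of $n$ points in the plane has a convex-fault-tolerant $(1+\varepsilon)$-spanner with $O(n\varepsilon^{-1}\log\log\varepsilon^{-1})$ edges. It can be computed in $\varepsilon^{-O(1)}n\log n$ time.
2. For some set of $n$ points, every such spanner has $\Omega(\min\{n^2,\ n\varepsilon^{-1}\log\log\varepsilon^{-1}\})$ edges.

All implied constants are absolute, and no general position is assumed.

**Method.** We start from the scheme of [2], which develops that of [1]. It covers all pairs of points by well-separated pairs of clusters. It then adds *bridges* so that any region meeting both clusters contains a bridge, and applies induction on distance. The logarithms in [1, 2] come from paying for the total size of the clusters.

We instead charge bridges to convex-hull edges that are about to be destroyed as clusters merge. This already gives linear size (Section 3). For the optimal dependence on $\varepsilon$, we bridge only pairs that have an empty region on one side, and we count those pairs (Section 4). The lower bound (Section 5) combines geometrically spaced points, as in [2], with the empty-ellipse criterion familiar from [7].

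Logarithms are to base 2. A *dyadic* number is an integer power of 2.

## 2. Preliminaries

The first lemma is the half-plane reduction of [1].

**Lemma 2.** $G$ is a convex-fault-tolerant $(1+\varepsilon)$-spanner if and only if, for every closed half-plane $H$, any $p,q\in P\cap H$ are joined by a path of $G$ inside $H$ of length at most $(1+\varepsilon)|pq|$.

*Proof.* For necessity, let $F$ be the complement of $H$.

For sufficiency, choose a point of $F$ on each vertex and edge of $K_P$ that $F$ meets. Let $F'\subseteq F$ be the convex hull of these points. Each edge $pq$ of $K_P\ominus F$ lies in a closed half-plane $H$ disjoint from $F'$. All vertices and edges inside $H$ survive $F$, so $pq$ can be replaced by a short surviving path. ∎

The second lemma is a standard type of net argument.

**Lemma 3.** Let $Z\subset\mathbb R^2$ be finite and $s\ge2$. For each dyadic $w$, fix a square grid of side $w$. Over all $w$, only $O(|Z|\log s)$ cells contain a point $z\in Z$ such that $w/s\le|zz'|\le sw$ for some $z'\in Z$.

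*Proof.* Put $Z_w=Z$ for sufficiently small $w$. For larger $w$, let $Z_w$ be a maximal $w$-separated subset of $Z_{w/2}$. Every point of $Z$ is within $2w$ of $Z_w$.

Given a cell as in the statement, take dyadic $w^-\in(w/(16s),w/(8s)]$ and $w^+\in(2sw,4sw]$. Choose $y,y'\in Z_{w^-}$ within $w/(4s)$ of $z,z'$ respectively. Then $0<|yy'|<w^+$, so $y$ and $y'$ are not both in $Z_{w^+}$. Charge $(y,w)$ if $y\notin Z_{w^+}$, and charge $(y',w)$ otherwise.

For fixed $w$, each $y$ arises from $O(1)$ cells, and each $y'$ has $O(1)$ points of $Z_{w^+}$ within distance $w^+$. Thus each pair is charged $O(1)$ times. Finally, a point belongs to $Z_{w^-}\setminus Z_{w^+}$ for only $O(\log s)$ values of $w$. ∎

## 3. The construction

Let $M$ be the least dyadic number with $M\ge50/\varepsilon$. Scale $P$ to have diameter at most $1/16$.

### 3.1 Admissible and exposed pairs

We use three shifted quadtree hierarchies, following Chan [4]. For $j=0,1,2$, hierarchy $j$ consists of the grids of all dyadic side lengths with origin $(j/3,j/3)$. A *cell* is a half-open grid square containing a point of $P$. A *level* is one grid of one hierarchy.

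Two cells of the same level, of side $w$, form an **admissible pair** if their centres are at distance between $Mw$ and $3Mw$, and both lie in one cell of side $16Mw$ of their hierarchy. We call that larger cell their *box*.

**Lemma 4.** Any distinct $p,q\in P$ lie in the two cells of an admissible pair with $Mw\le|pq|\le3Mw$.

*Proof.* Choose dyadic $w$ with $(M+2)w\le|pq|<2(M+2)w$. The condition on centres holds in all three hierarchies.

Put $W=16Mw\le1$. The vertical lines of the three grids of side $W$ are distinct and spaced $W/3>|pq|$ apart. The same holds for the horizontal lines. Hence at most two of these grids separate $p$ from $q$. ∎

When working at one level, we use units in which $w=1$.

An admissible pair is **exposed** if, after some rotation by a multiple of $90^\circ$, the following holds. Its centres $a,b$ have $x_a<x_b$, the line $L$ through them has slope in $[-1,1]$, and no cell centre $c$ of the same level satisfies
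$$
x_a\le x_c\le x_b,\qquad 12\le y_c-L(x_c)\le\sqrt{\min\{x_c-x_a,\ x_b-x_c\}}. \tag{1}
$$

### 3.2 The edges

**Yao edges** [9]. Around each $p\in P$, partition the plane into $O(M)$ cones of angle at most $1/M$. Join $p$ to a nearest other point in each cone that has one.

**Bridges.** For a cell $A$, let $h_A(u)=\max_{p\in P\cap A}\langle p,u\rangle$.

If two finite sets are strictly separated by a line, their support functions agree in exactly two unit directions, the normals of the outer common tangents. Indeed, if the line is $x=0$, the difference of the support functions is strictly monotone and changes sign along each of the lines $u=(t,1)$ and $u=(t,-1)$.

For each exposed pair $A,B$ with centres $a,b$, taken in both orders, define
$$
I(A,B)=\{u\in S^1:\ |\langle u,b-a\rangle|\le6,\ \ h_B(u)\ge h_A(u)\}.
$$
This set is a union of $O(1)$ closed arcs, and $h_B>h_A$ in their interiors.

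For each cell $A$, cut the circle $S^1$ at

- the endpoints of the arcs of all sets $I(A,B)$, and
- each outer normal of an edge of $\operatorname{conv}(P\cap A)$ that lies in some $I(A,B)$.

A hull that is a segment has two oppositely directed edges. The cut points and the open arcs between them are the *pieces*. Every piece is contained in, or disjoint from, each $I(A,B)$.

Consider a piece contained in some $I(A,B)$. A single point $a^*\in P\cap A$ attains $h_A(u)$ throughout the piece. Split the cells $B$ for which $I(A,B)$ contains the piece into two groups, according to the sign of $\det(u,b-a)$. This sign is constant on the piece.

In each nonempty group, choose a cell $B'$ whose centre is nearest to $a$. Join $a^*$ to the two angularly extreme points of $P\cap B'$, as seen from $a^*$.

Every vector from $a^*$ to a point of $P\cap B'$ is a nonnegative combination of these two edge vectors. Since $h_{B'}(u)\ge h_A(u)$, for every $u$ in the piece one of the two bridges $a^*b^*$ satisfies
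$$
\langle b^*,u\rangle\ge\langle a^*,u\rangle=h_A(u). \tag{2}
$$

The graph $G$ consists of all Yao edges and all bridges.

### 3.3 Stretch

Fix a closed half-plane $H$ with inward unit normal $u$. The *depth* of a point is its signed distance from $\partial H$, positive inside $H$.

**Lemma 5.** If $p,r\in P\cap H$ and $r$ has depth at least $|pr|/M$, then the Yao edges contain a $p$–$r$ path inside $H$ of length at most $(1+2/M)|pr|$.

*Proof.* Assume $p\ne r$. Let $p'$ be the neighbour of $p$ in the cone containing $r$, and put $d=|pp'|\le|pr|$. The point of segment $pr$ at distance $d$ from $p$ has depth at least $d/M$, and it is within $d/M$ of $p'$. Thus $p'\in H$ and $|p'r|\le|pr|-(1-1/M)d$. Repeating from $p'$ gives a path of length at most $|pr|/(1-1/M)$. ∎

**Lemma 6.** $G$ is a convex-fault-tolerant $(1+\varepsilon)$-spanner.

*Proof.* We verify the condition of Lemma 2 by induction on $|pq|$. Take cells $A\ni p$ and $B\ni q$ from Lemma 4, with centres $a,b$. In the units of their level, $M\le|pq|\le3M$.

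If $p$ or $q$ has depth at least 4, Lemma 5 suffices. Otherwise $a$ and $b$ have depths in $[-1,5]$, so $|\langle u,b-a\rangle|\le6$.

*Case 1: the pair is not exposed.* Rotate by a multiple of $90^\circ$ so that $ab$ has slope in $[-1,1]$ and $u_y\ge0$. Name the ends so that $x_a<x_b$. The component of $u$ along $ab$ is at most $6/M$ in absolute value, so $u_y\ge1/2$.

Some centre $c$ satisfies (1). Let $c_0$ be the point of $ab$ vertically below $c$. We use the inequality
$$
|v+z|\le|v|+\frac{\langle v,z\rangle}{|v|}+\frac{|z|^2}{2|v|}
$$
with $z=c-c_0$, once for $v=c_0-a$ and once for $v=c_0-b$. The linear terms cancel, and (1) gives $|ac|+|cb|\le|ab|+1$.

A point $r\in P$ in the cell of $c$ therefore satisfies $|pr|+|qr|\le|pq|+6\le4M$. Its depth is at least $-1+6-1=4$. Applying Lemma 5 from $p$ and from $q$ gives a path inside $H$ of length at most $|pq|+14\le(1+\varepsilon)|pq|$.

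*Case 2: the pair is exposed.* By symmetry assume $h_B(u)\ge h_A(u)$, so $u\in I(A,B)$. For the piece containing $u$, let $B'$ be the cell chosen from the group of $B$, and let $b'$ be its centre. By (2), there is a bridge $a^*b^*$ from $A$ to $B'$ inside $H$.

Put $d=|ab'|$, so $M\le d\le|ab|$. The vectors $b-a$ and $b'-a$ point the same way along $\partial H$, and their components along $u$ are at most 6 in absolute value. Hence $|bb'|\le|ab|-d+18$. It follows that
$$
|pa^*|\le2,\qquad |a^*b^*|\le d+2,\qquad |b^*q|\le|pq|-d+22<|pq|.
$$
By induction there is a path inside $H$ of length at most
$$
(1+\varepsilon)(|pq|-d+24)+d+2\le(1+\varepsilon)|pq|-\varepsilon M+50\le(1+\varepsilon)|pq|.\qquad∎
$$

### 3.4 Size

Let $E$ be the number of exposed pairs.

**Lemma 7.** $G$ has $O(nM+E)$ edges.

*Proof.* There are $O(nM)$ Yao edges and at most four bridges per piece. Arc endpoints contribute $O(E)$ cut points. It remains to count the other cut points.

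Fix a hierarchy. The point sets of its cells are built from singletons by $n-1$ merges of two sets separated by an axis-parallel line. A merge creates at most two new directed hull edges, because the two support functions must agree at the normal of a new edge. So the hierarchy has at most $2(n-1)$ distinct directed hull edges.

Suppose that the normal $u$ of a hull edge $e$ of $A$ lies in the interior of $I(A,B)$, where $A$ has side $w$. Then $B$ contains a point strictly beyond the line of $e$. Every cell of side at least $16Mw$ that contains $A$ also contains $B$, so $e$ is not a hull edge of such a cell. Thus $e$ contributes a cut point of this kind at $O(\log M)$ levels, for a total of $O(n\log M)$. ∎

By Lemma 3, only $O(n\log M)$ cells belong to admissible pairs. Hence $E=O(nM^2\log M)$, which **already proves linear size for fixed $\varepsilon$**.

## 4. Counting exposed pairs

Put $N=n\log\log M$. The size bound in Theorem 1 follows from Lemma 7 and the next statement.

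**Proposition 8.** $E=O(NM)$.

We group the exposed pairs into thin bundles. The empty regions force a trade-off between the number of bundles at a cell and the number of cells in a bundle. This handles all pairs except those that nearly follow a distinguished tangent line at both ends. We count the remaining pairs in the dual plane.

### 4.1 Bundles

Fix one hierarchy and one of the four rotations. Call the pairs exposed under this rotation *links*, and call cell centres *vertices*. Vertices of different levels are distinct objects. At each level we take the vertices to be integer points. Unless stated otherwise, counts are summed over all levels.

A link has a left end and a right end, at horizontal distance between $M/2$ and $3M$. Lemma 3 gives the following.

**(V)** For $s\ge4$, only $O(n\log s)$ vertices have another vertex of their level at distance in $[4,s]$.

At each level, cut the $x$-axis into intervals of length $M/8$. Two links of this level belong to the same **bundle** if they agree on

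- the interval containing the left end and the interval containing the right end;
- the slope, rounded down to a multiple of $1/M$; and
- the integer part of the height of the link's line at the left boundary of the first of these intervals.

Write $\sigma(T)$ for the rounded slope of a bundle $T$. The lines of any two links in $T$ differ vertically by at most 5 over the $x$-range of $T$. A given vertex is an end in only $O(1)$ bundles of a given rounded slope.

An **incidence** is a pair $(T,q)$ where $q$ is the right end of some link in $T$. Its slope is $\sigma(T)$. All definitions and bounds below have mirror images for left ends.

For an incidence $(T,q)$, let $f=f(T,q)$ and $g=g(T,q)$ be the horizontal distances from $q$ to the rightmost and the leftmost right end of $T$, respectively. Write $\sigma=\sigma(T)$. We use two geometric facts.

**(B1)** If $q+(x,y)$ is a right end of $T$, then $|x|\le M/8$ and $|y-\sigma x|\le6$. In particular, $T$ has $O(1)$ right ends with any given $x$-coordinate.

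**(B2)** No vertex $q+(x,y)$ of this level satisfies
$$
-M/8\le x\le f,\qquad 18\le y-\sigma x\le\sqrt{f-x}-6 .
$$

Fact (B1) follows from the definition of a bundle. For (B2), take a link of $T$ with a rightmost right end. Over the stated range, its line is within 6 of the line through $q$ with slope $\sigma$. The horizontal distance to its nearer end is $f-x\le M/4$. A vertex as in (B2) would therefore satisfy (1) for this link.

We also use an elementary covering fact.

**(C)** Suppose that any two points of $Y\subset\mathbb R$ at distance less than $\alpha'$ are at distance at most $\alpha$. Then the points of $Y$ in an interval of length $\ell$ can be covered by at most $1+\ell/\alpha'$ intervals of length $\alpha$.

### 4.2 Witnesses restrict the slopes at a vertex

A **witness** for $(T,q)$ is a vertex $q+(x,y)$ of the same level with $4\le-x\le M/8$ and $|y-\sigma(T)x|\le6$. Its *distance* is $-x$. Its *scale* is the dyadic $s$ with $-x\in[s,2s)$.

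**Lemma 9.** Fix a vertex $q$. Among the incidences at $q$:

- (a) $O(M/\sqrt s)$ have a witness of scale $s$;
- (b) $O(M/s)$ of these have their slope in a given interval of length $O(1/\sqrt s)$;
- (c) $O\big((M/t)(\sqrt s+\sqrt{t/s})\big)$ have witnesses of both scales $s$ and $t$.

*Proof.* Take two incidences at $q$ with witnesses of scale $s$ and slopes $\sigma>\sigma'$. Suppose that $24/s<\sigma-\sigma'<1/(4\sqrt s)$. Then $\sqrt s>96$, and the witness $q+(x,y)$ for the slope $\sigma'$ satisfies
$$
18\le y-\sigma x\le\tfrac12\sqrt s+6\le\sqrt{-x}-6 .
$$
This contradicts (B2) for the incidence of slope $\sigma$.

So (C) applies to these slopes with $\alpha=24/s$ and $\alpha'=1/(4\sqrt s)$. An interval of length $24/s$ contains $O(M/s)$ rounded slopes, which gives (a) and (b).

For (c), cover the slopes by $O(\sqrt s)$ intervals of length $24/s$. Within each, apply (C) for scale $t$ to obtain $O(1+\sqrt t/s)$ intervals of length $24/t$. ∎

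**Lemma 10.** There are $O(nM)$ incidences. For $S\ge4$, only $O(nMS^{-1/2}\log S)$ of them have a witness at distance at least $S$.

*Proof.* By (V) and Lemma 9(a), $O(nMs^{-1/2}\log s)$ incidences have a witness of scale $s$. Summing over dyadic $s$ handles all incidences that have witnesses.

For the rest, note that the cells define at most $2n-1$ distinct subsets of $P$. Fix such a subset $Q$ and a rounded slope $\sigma$. It suffices to show that there are $O(1)$ side lengths at which $Q$ has an incidence of slope $\sigma$ without a witness.

Let $w_0$ be the smallest side length at which $Q$ has any incidence of slope $\sigma$, and choose a corresponding link. The box of this link also contains its left end. So every other such side length $w$ satisfies $w_0\le w<16Mw_0$.

In units of $w$, the vector $(x_0,y_0)$ from the right end of this link to its left end satisfies
$$
Mw_0/(2w)\le-x_0\le3Mw_0/w,\qquad |y_0-\sigma x_0|\le3 .
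$$
Passing to the centres of the enclosing cells of side $w$ changes each coordinate by at most 1. Thus the cell enclosing the left end is a witness whenever $32w_0\le w\le Mw_0/16$. Only $O(1)$ values of $w$ remain. ∎

### 4.3 Tangents restrict the vertices in a bundle

For each right end $q$, choose an incidence at $q$ with the largest $f$, and let $\tau(q)$ be its slope. The line through $q$ with slope $\tau(q)$ is the **tangent** of $q$.

The **deviation** of an incidence $(T,q)$ is the least dyadic number
$$
\beta\ge\max\{|\sigma(T)-\tau(q)|,\ 1/M\}.
$$
Thus $1/M\le\beta\le2$. The *sign* of the incidence is the sign of $\sigma(T)-\tau(q)$, with zero counted as positive.

**Lemma 11.** Let $(T,q)$ and $(T,r)$ have the same sign and the same deviation $\beta$. Put $d=|x_q-x_r|$. Then
$$
d\le48/\beta\qquad\text{or}\qquad\min\{f(T,q),f(T,r)\}\le4\beta^2d^2 .
$$

*Proof.* Suppose $d>48/\beta$. Since $d\le M/8$, we have $\beta>1/M$.

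Write $r=q+(x,y)$ and $\Delta=\sigma(T)-\tau(q)$. The signs agree, so after exchanging $q$ and $r$ if necessary, $\Delta x>0$. Since $|\Delta|>\beta/2$, we get $24<\Delta x\le\beta d$.

By (B1), $y-\tau(q)x$ is within 6 of $\Delta x$. Let $f_0$ be the $f$-value of the incidence that defines $\tau(q)$. Then $f_0-x\ge f(T,q)-x=f(T,r)\ge0$. Applying (B2) to that incidence gives
$$
\sqrt{f(T,r)}<\Delta x+12\le2\beta d.\qquad∎
$$

Call an incidence **flat** if $\min\{f,g\}\le\beta^{-3/2}$.

**Lemma 12.** Fix a bundle and a deviation $\beta$.

- (a) The $x$-coordinates of its flat incidences of deviation $\beta$ are covered by $O(1)$ intervals of length $O(1/\beta)$.
- (b) For $t\ge4$, it has $O((1/\beta+\sqrt t)\log t)$ non-flat incidences of deviation $\beta$ with $g<2t$. It has none unless $\beta>(2t)^{-2/3}$.

*Proof.* Treat the two signs separately.

(a) The incidences with $f\le4/\beta$ lie in one interval of length $4/\beta$. The other flat incidences lie in two intervals of length $\beta^{-3/2}$. Within either interval, $4\beta^2d^2\le4/\beta$, so Lemma 11 gives $d\le48/\beta$.

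(b) Consider the incidences with $\min\{f,g\}\in[\eta,2\eta)$, where $\eta$ is dyadic and $1\le\eta<2t$. They lie in two intervals of length $\eta$. By Lemma 11, any two of them have $d\le48/\beta$ or $d\ge\sqrt\eta/(2\beta)$. By (C) and (B1), their number is $O((1+\beta\sqrt\eta)/\beta)$. Now sum over $\eta$. The last assertion follows from $\beta^{-3/2}<g<2t$. ∎

### 4.4 Classes of incidences

Put $S=\log^6M$. A vertex is **crowded** if another vertex of its level is at distance in $[4,4S]$. By (V), there are $O(N)$ crowded vertices.

We partition the incidences into the classes in the table. In every row except the first, $g\ge4$, and $t$ is the dyadic number with $g\in[t,2t)$. Up to absolute constants, $K$ bounds the total size of a class, and $m$ bounds its size within one bundle.

| Class | Condition | $K$ | $m$ |
|---|---|---|---|
| $0$ | $g<4$ | $nM$ | $1$ |
| $1_t$ | non-flat, $\beta<t^{-1/2}$ | $nMt^{-1}\log t$ | $t^{2/3}\log^2t$ |
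| $2_t$ | non-flat, $\beta\ge t^{-1/2}$, some witness distance in $[4t^{1/6},t^{5/6}]$ | $nMt^{-7/12}\log^2t$ | $t^{1/2}\log^2t$ |
| $3_t$ | all other non-flat | $nMt^{-1/2}\log t$ | $t^{1/3}$ |
| $4_\beta$ | flat, vertex not crowded | $nM\min\{\beta\log M,\ S^{-1/2}\log S\}$ | $1+1/(\beta S)$ |
| $5_\beta$ | flat, vertex crowded | $NM\beta$ | $1/\beta$ |

*Class $0$.* Use Lemma 10 and (B1).

*Classes $1_t,2_t,3_t$.* The leftmost right end of the bundle is a witness of scale $t$. By (V), only $O(n\log t)$ vertices occur. The three bounds $K$ follow from parts (b), (c) and (a) of Lemma 9, respectively. For $2_t$ we sum over $O(\log t)$ scales $s$, each satisfying $\sqrt s+\sqrt{t/s}=O(t^{5/12})$.

The bounds $m$ for $1_t$ and $2_t$ follow by summing Lemma 12(b) over $O(\log t)$ deviations.

Two members of $3_t$ in one bundle cannot be at horizontal distance in $[4t^{1/6},t^{5/6}]$, since the left one would be a witness for the right one. All of them lie in an interval of length $t$, so (C) gives $m=O(t^{1/3})$.

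*Classes $4_\beta,5_\beta$.* A vertex has $O(\beta M)$ incidences of deviation $\beta$. Together with Lemma 12(a), this gives the row for $5_\beta$. It also gives the first bound on $K$ for $4_\beta$, since only $O(n\log M)$ vertices are ends of links.

If $q$ is not crowded, (B1) shows that no right end of the bundle is at horizontal distance in $[4,S]$ from $q$. Hence $g>S$, and Lemma 10 gives the second bound on $K$. Lemma 12(a) and (C) give the bound $m$.

Call the classes $5_\beta$ *main* and the other classes *minor*. For $1_t,2_t,3_t$ we have $Km=O(nMt^{-1/12}\log^4t)$. For each of the $O(\log M)$ classes $4_\beta$ we have $Km=O(nM/\log^2M)$. Therefore
$$
\sum_{\text{minor classes}}\sqrt{Km}=O(\sqrt{nM}). \tag{3}
$$

A link is determined by a left incidence and a right incidence in the same bundle. Suppose their classes have parameters $(K,m)$ and $(K',m')$. The number of such links is $O(\min\{Km',K'm\})$, which is $O(\sqrt{Km}\sqrt{K'm'})$. By (3), there are $O(nM)$ links with two minor incidences.

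A fixed minor class, paired with all the main classes, contributes
$$
O\Big(\sum_{\beta\text{ dyadic}}\min\{K/\beta,\ NM\beta m\}\Big)=O\big(\sqrt{Km}\,\sqrt{NM}\big)
$$
links. By (3), there are $O(NM)$ links with exactly one minor incidence.

### 4.5 Links with two main incidences

Fix a level and a box. Call the ends of its links with two main incidences *objects*. A vertex that occurs as both a left and a right end counts as two objects, each with its own tangent. Let $\nu$ be the number of objects.

All objects are crowded, so the values $\nu$ sum to $O(N)$ over all levels and boxes. The following lemma therefore completes the proof of Proposition 8.

**Lemma 13.** The box has $O(\nu M)$ links with two main incidences.

*Proof.* Put the origin in the box, so that $|x|\le16M$ there. Represent the line $y=\sigma x+Mb$ by the dual point $(\sigma,b)$. Let $v^*$ be the dual of the tangent of an object $v$.

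By symmetry, it suffices to count links $pq$ whose deviations $\gamma$ at the left end $p$ and $\delta$ at the right end $q$ satisfy $\delta\le\gamma$. The slope of the link is within $2\delta$ of the tangent slope at $q$, and both lines pass through $q$. So the dual of the link is within $34\delta$ of $q^*$. Likewise it is within $34\gamma$ of $p^*$. Thus
$$
|p^*q^*|\le68\gamma .
$$

A bundle has $O(1/\beta)$ main incidences of deviation $\beta$ on each side. This yields three bounds.

**(F1)** Given $q,\delta,\gamma$, there are $O(\delta M)$ possible bundles, and hence $O(M\delta/\gamma)$ links.

**(F2)** Given $\delta,\gamma$ and a disk of radius $O(\delta)$ containing $q^*$, there are $O((\delta M)^2)$ possible bundles, and hence $O(M^2\delta/\gamma)$ links.

**(F3)** Given $p,\delta$ and an interval of length $O(\delta)$ containing the slope of the link, there are $O(\delta M)$ possible bundles, and hence $O(M)$ links.

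Sample each object independently with probability $1/M$. Let $Z$ be the set of dual points of the sampled objects, so $\mathbb E|Z|\le\nu/M$. For each object $v$, fix a point $z_v\in Z$ nearest to $v^*$, and put $\rho(v)=|v^*z_v|$. If $Z$ is empty, put $\rho(v)=\infty$.

Let $c=1/1000$. Assign each link to the first of the following cases that applies.

*Case 1: $|p^*q^*|<\rho(q)$.* Fix $q$, and order the objects by dual distance from $q^*$. Then $p$ precedes every sampled object. The expected number of such $p$ is at most $M$. This case contributes $O(\nu M)$ links in expectation.

*Case 2: $c\delta<\rho(q)$.* Now $c\delta<\rho(q)\le68\gamma$. For fixed $q$, sum (F1) over dyadic $\delta<\rho(q)/c$ and $\gamma\ge\rho(q)/68$. Both series are geometric, and the sum is $O(M)$. This case contributes $O(\nu M)$ links.

In the remaining cases $\rho(q)\le c\delta$. Since $\rho(p)\le|p^*q^*|+\rho(q)$, we have
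$$
|z_pz_q|\le2\big(|p^*q^*|+\rho(q)\big)\le140\gamma .
$$

*Case 3: $|z_pz_q|\ge c\delta$.* Fix the dyadic ratio $\kappa=\gamma/\delta\ge1$. Apply Lemma 3 to $Z$ with $s=1000\kappa$. There are $O(|Z|\log(2\kappa))$ choices of $\delta$ together with a dual grid cell of side $\delta$ containing $z_q$. By (F2), each choice accounts for $O(M^2/\kappa)$ links. Summing over $\kappa$ gives $O(|Z|M^2)$ links, which is $O(\nu M)$ in expectation.

*Case 4: $|z_pz_q|<c\delta$.* We claim that $p$ determines $\delta$ up to $O(1)$ choices. Only two values of $\delta$ are below $4/M$, so suppose $\delta\ge4/M$.

The slopes of the link and of the tangent of $q$ differ by between $\delta/4$ and $2\delta$. The vertical distance from $p$ to that tangent is therefore in $[\delta M/8,\ 6\delta M]$.

Since $|z_pq^*|\le2c\delta$, the line dual to $z_p$ differs from that tangent by at most $34c\delta M<\delta M/16$ throughout the box. Its vertical distance from $p$ is thus in $[\delta M/16,\ 7\delta M]$. For a fixed sample this distance depends only on $p$, which proves the claim.

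For each $\delta$, the slope of the link is within $3\delta$ of the slope represented by $z_p$. By (F3), this case contributes $O(M)$ links for each $p$.

The number of links does not depend on the sample. Taking expectations bounds it by $O(\nu M)$. ∎

## 5. The lower bound

We may assume that $\varepsilon$ is smaller than a suitable absolute constant, since otherwise the trivial bound $n-1$ suffices. Put
$$
D=\frac1{5\varepsilon},\qquad R=\Big\lfloor\frac{D}{\sqrt{\log\varepsilon^{-1}}}\Big\rfloor .
$$

Let $V$ consist of the points $(R(1+5\varepsilon)^i,0)$, for integers $i\ge0$, whose $x$-coordinate is at most $D$.

For each $h\in\{\sqrt R,\,8\sqrt R,\,8^2\sqrt R,\dots\}$ with $h\le R/3$, define the *row*
$$
U_h=\{(-s,\ h(2s/R-1)):\ s=R,R+1,\dots,2R\}.
$$
The points of $U_h$ have heights in $[h,3h]$ and lie on a line through $(-R/2,0)$. Let $U$ be the union of the rows. Then
$$
|V|=\Omega(\varepsilon^{-1}\log\log\varepsilon^{-1}),\qquad
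|U|=\Omega(R\log R)=\Omega\big(\varepsilon^{-1}\sqrt{\log\varepsilon^{-1}}\big).
$$

**Lemma 14.** Let $p\in U$ and $q\in V$, and let $H$ be the closed half-plane above the line $pq$. Every other point $r\in(U\cup V)\cap H$ satisfies $|pr|+|rq|>(1+\varepsilon)|pq|$.

*Proof.* Let $p\in U_h$ and $q=(x,0)$. Then $|pq|\le3R+x\le4x$, so $\varepsilon|pq|<\min\{1,5\varepsilon x\}$.

The line $pq$ has slope in $[-1,0)$. Over the range $[-2R,-R]$, its height lies in $[2h/3,9h/2]$. It is less steep than the row $U_h$. Hence $H$ excludes all lower rows, the points of $U_h$ to the right of $p$, and the points of $V$ to the left of $q$. Three possibilities remain.

1. The point $r\in V$ is to the right of $q$. Then $|pr|\ge|pq|$ and $|rq|\ge5\varepsilon x$.

2. The point $r\in U_h$ is to the left of $p$. Then $|rq|\ge|pq|$ and $|pr|\ge1$.

3. The point $r$ lies in a row $U_{h'}$ with $h'\ge8h$. It is at least $7h'/16$ vertically above the line $pq$, so its distance $d$ from that line satisfies $d\ge h'/4\ge2\sqrt R$. Also $|pr|\le2R$. Let $\xi$ be the component of $r-p$ in the direction of $q-p$. Since $|rq|\ge|pq|-\xi$,
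$$
|pr|+|rq|-|pq|\ge|pr|-\xi=\frac{d^2}{|pr|+\xi}\ge\frac{4R}{4R}=1 .
$$

In each case the excess is greater than $\varepsilon|pq|$. ∎

Let $k=\min\{|U|,|V|,\lfloor n/2\rfloor\}$, and keep $k$ points from each of $U$ and $V$. Take $\lfloor n/(2k)\rfloor$ translated copies of this configuration, far apart from one another. Place any remaining points far from all copies.

A $(1+\varepsilon)$-path between two points of one copy cannot leave that copy. By Lemmas 2 and 14, every convex-fault-tolerant $(1+\varepsilon)$-spanner contains all $k^2$ edges between the two parts of each copy. It therefore has at least $k^2\lfloor n/(2k)\rfloor\ge nk/4$ edges. This proves part 2 of Theorem 1.

## 6. Running time

We use the usual model for compressed quadtrees, a real RAM with floor and logarithm [6]. The Yao edges take $O(n\log n)$ time per cone direction [5].

Build the three compressed quadtrees. They support cell queries in $O(\log n)$ time [6]. Also build a well-separated pair decomposition with separation $M$. It has $O(M^2n)$ pairs and takes $O(n\log n+M^2n)$ time [3].

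Each admissible pair of side $w$ lies within $O(w)$ of the two representatives of some pair of this decomposition. The distance between the representatives determines $w$ up to $O(1)$ choices. So $O(M^2n)$ cell queries list all admissible pairs. Testing whether one pair is exposed takes $O(M^2)$ further queries.

Process the cells bottom-up, keeping their convex hulls in concatenable search trees. Merging two separated hulls, finding their common tangents, and answering an extreme-point or tangent query each take $O(\log n)$ time [8]. These operations produce the arcs $I(A,B)$, the cut points and the bridges in $M^{O(1)}\log n$ time each. The total time is $M^{O(1)}n\log n$, which completes the proof of Theorem 1.
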